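\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,float,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ARRIVAL}{\textnormal{\textsc{Arrival}}}
\newcommand{\e}{\mathbf e}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\title{\bfseries A Combinatorial Polynomial-Time Algorithm for ARRIVAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ARRIVAL asks whether a token that alternates between the two outgoing arcs at every vertex ever gets to a given destination. Fan and Kim recently solved it in polynomial time by computing the fixed point of a discounted continuous flow. We give a short combinatorial proof of their theorem, including the exact departure counts and the bound of $O(n^4D)$ operations for $n$ cyclic successor lists of total length $D$. We cut the sequence of moves prescribed at each vertex into a few blocks and sort every block, which makes the walk easy to simulate. Unless the sorted walk already has the correct departure counts, at some vertex it ends in the same block as the true walk. This fact drives a binary search. The proof works with integers throughout and uses no discounting, fixed-point theorem, or linear algebra.
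\end{abstract}

\section{Introduction}\label{sec:intro}

A switch is a vertex with two ordered outgoing arcs, which it assigns in turn to a visiting token: first, second, first again, and so on. Given a directed graph of switches and terminals, an origin, and a destination, \ARRIVAL\ asks whether the token ever gets to the destination. Dohrau, G\"artner, Kohler, Matou\v{s}ek, and Welzl~\cite{dohrau} posed the problem and placed it in $\mathsf{NP}\cap\mathsf{coNP}$. Simulation is too slow, because $n$ switches can form an $n$-bit counter. Suppose, however, that each switch used one arc for a long stretch and then the other arc for a long stretch. The token would then go round the same cycle many times in a row, and we could skip those laps together. This paper reduces the general problem to that easy case.

We work with the explicit periodic routing networks of Fearnley et al.~\cite{fearnley}. Such a network has a set $V$ of $n\ge1$ internal vertices, a set $S$ of absorbing terminals, and an origin $o\in V$. Each $v\in V$ carries a cyclic list of $d_v\ge1$ successors from $V\cup S$, possibly with repetitions, and a starting phase. Successive departures from $v$ follow successive entries of this list. Put $D=\sum_v d_v$. We call the network \emph{stopping} if the listed arcs connect every internal vertex to some terminal. Our aim is a simpler proof of the following theorem of Fan and Kim~\cite{fankim}.

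\begin{theorem}\label{thm:main}
A deterministic polynomial-time algorithm decides whether the token in an explicit periodic routing network reaches a designated destination. It performs $O(n^4D)$ arithmetic operations and comparisons, all on integers of polynomial bit length. If the walk is absorbed, as it always is on a stopping network, the algorithm also finds the exact number of departures from every internal vertex. For binary switches the bound is $O(n^5)$, and so $\ARRIVAL\in\mathsf P$.
\end{theorem}

The only outside result we invoke is the dynamic tree data structure of Sleator and Tarjan~\cite{st}. It saves a factor $\log(2D/n)$ when the lists are long. Neither polynomial time nor the $O(n^5)$ bound for binary switches depends on it.

\subsection{Complexity and earlier algorithms}

The upper bound of~\cite{dohrau} was sharpened to $\mathsf{UP}\cap\mathsf{coUP}$, and the search problem was placed in $\mathsf{PLS}$ and then in $\mathsf{CLS}$~\cite{karthik,cls}. G\"artner, Haslebacher, and Hoang~\cite{ghh} broke the exponential barrier with running time $n^{O(\sqrt n)}$, which Ghorbani, Lopes, and Mnich~\cite{glm} lowered to $2^{O(n^{1/3}\log^{2/3}n)}$. Before~\cite{fankim}, polynomial time was known only on special families, among them tree-like multigraphs~\cite{auger} and ladders~\cite{ladders}.

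\subsection{The contraction approach}

Haslebacher~\cite{haslebacher} showed that the departure counts can be relaxed to the fixed point of a discounted $\ell_1$-contraction. Fan and Kim~\cite{fankim} compute this point exactly. They replace each routing rule by its average outside a growing set of periods, solve the resulting piecewise-affine systems by continuation with rank-one matrix updates, and round the result. Determinant estimates control the size of the rational numbers involved. Two later preprints~\cite{fankimlp,lone} approximate fixed points of arbitrary $\ell_1$-contractions in polynomial time, and with Haslebacher's reduction each gives another proof that $\ARRIVAL\in\mathsf P$. The algorithm of~\cite{lone} combines exponential weights with a homotopy method and linear programming.

We take one idea from~\cite{fankim}. If a surrogate rule agrees with the true rule at certain boundaries, then at some vertex the surrogate solution and the true one lie between the same two boundaries, so it pays to refine at every vertex. Lemma~\ref{lem:shared} is a discrete counterpart of their missing-period lemma. The difference is that our surrogate \emph{sorts} the moves where theirs \emph{averages} them. A sorted network is again a network with one indivisible token, so there is no continuous problem to set up, solve, or round.

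\subsection{Technical overview}

Think of the first $N$ moves prescribed at a vertex as a deck of cards, where $N$ is exponentially large. Cut each deck into a few blocks and sort the cards within each block. For a switch with successors $a,b$ and a final stopping card $\bot$, this may look as follows.
\[
\begin{array}{r@{\qquad}ccccc|c|cccc}
\text{true deck}  &a&b&a&b&a&b&a&b&a&\bot\\
\text{sorted deck}&a&a&a&b&b&b&a&a&b&\bot
\end{array}
\]

\emph{Block refinement.} Let $u_v$ and $y_v$ be the numbers of cards drawn at $v$ by the true walk and by the sorted walk. A counting argument shows that if $y\ne u$, then at some vertex $u_v$ and $y_v$ lie in the same block of two or more cards. Halving the block that contains $y_v$ at every vertex therefore halves the block that contains $u_v$ at one vertex or more. After about $n\log_2N$ rounds we know $u$. This already gives polynomial time (Corollary~\ref{cor:halving}). For the bound in Theorem~\ref{thm:main} we give the positions weights, double the weight of the block instead of halving its length, and cut the decks afresh in each round. A deck then never has more than $4n$ blocks.

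\emph{Simulating the sorted walk.} A sorted deck consists of a few runs of equal cards. Once the token closes a cycle, it keeps going round until some run on the cycle is used up. The number of cycles to be handled is thus at most the number of runs.

Several of the tools are standard. Decks are the stacks of Diaconis and Fulton~\cite{df}; see also~\cite{holroyd}. Friedrich and Levine~\cite{fl} observed that the counts survive any permutation of the drawn cards that fixes the last one at each vertex, and arguments based on last exits appear in~\cite{fl,cls}. Removing cycles from stacks goes back to Wilson~\cite{wilson} and is applied to \ARRIVAL\ in~\cite{auger}. Pushing a bottleneck amount around a cycle is familiar from network flows~\cite{st,bhs}. The weight doubling follows Clarkson~\cite{clarkson}, and coordinatewise weights of this kind are also used in~\cite{lone}.

Section~\ref{sec:model} passes from periodic lists to decks. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}. Section~\ref{sec:random}, which is not needed for that proof, locates the token at a prescribed time.

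\section{Periodic routing and finite decks}\label{sec:model}

\subsection{Decks and sorted blocks}

Let $\bot$ be a single terminal and write $[N]=\{1,\dots,N\}$. A \emph{deck} is a sequence $c_v(1),\dots,c_v(N)$ of cards from $V\cup\{\bot\}$ in which $\bot$ occurs at least once. Given a deck at every vertex, the token starts at $o$, and on its $j$th visit to $v$ it draws the card $c_v(j)$ and moves there. The walk stops at $\bot$. No deck is read beyond its first $\bot$, so the walk is well defined and finite. Its \emph{departure count} $u_v\in\{0,\dots,N\}$ is the number of cards drawn at $v$.

Let $\e_x$ be the unit vector of $x$ in $\mathbb Z^{V\cup\{\bot\}}$, and compare vectors coordinatewise. The \emph{outflow}
\[
 r_v(j)=\sum_{i=1}^{j}\e_{c_v(i)}\qquad(0\le j\le N)
\]
is nondecreasing in $j$ and has coordinate sum $j$. Every visit to an internal vertex is followed by a departure, so
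\begin{equation}\label{eq:conservation}
 u_x=(\e_o)_x+\sum_{v\in V}r_v(u_v)_x\qquad(x\in V).
\end{equation}

Now partition $[N]$ into intervals, called \emph{blocks}, separately at each vertex. A block is \emph{long} if it has at least two positions. A \emph{boundary} is either $0$ or the last position of a block; the number $0$ belongs to no block. Sorting the cards within each block, in any fixed order on $V\cup\{\bot\}$, produces the \emph{sorted decks}. These are again decks, and their outflows $\tilde r_v$ satisfy
\begin{equation}\label{eq:boundary}
 \tilde r_v(b)=r_v(b)\qquad\text{for every boundary $b$ at $v$}.
\end{equation}
A sorted block $(a,b]$ consists of \emph{runs} of equal cards, whose lengths are the nonzero entries of $r_v(b)-r_v(a)$.

\subsection{Recovering the original walk}

In a periodic routing network, let $\sigma_v(j)$ be the successor prescribed for the $j$th departure from $v$. Put $N=1+n\prod_v d_v$ and define decks by
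\begin{equation}\label{eq:decks}
 c_v(j)=\begin{cases}\sigma_v(j)&\text{if $j<N$ and $\sigma_v(j)\in V$},\\ \bot&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:decks}
Let $u$ be the departure counts of these decks. The original walk is absorbed if and only if $\max_v u_v<N$. In that case its departure counts are $u$, and it ends at $\sigma_v(u_v)$ for the unique $v$ with $u_v>0$ and $c_v(u_v)=\bot$. On a stopping network the walk is absorbed.
\end{lemma}
\begin{proof}
With the terminals identified, the two walks agree until a card in position $N$ is drawn. If $\max_vu_v<N$, they therefore agree throughout, and the last card drawn is the only $\bot$. Conversely, there are $N-1$ combinations of an internal position and phases, and an absorbed walk repeats none of them. It makes at most $N-1$ moves, so position $N$ is never reached.

If the walk is infinite, the vertices it visits infinitely often form a nonempty subset of $V$ that no listed arc leaves. A stopping network has no such subset.
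\end{proof}

\section{Computing the departure counts}\label{sec:algorithm}

\subsection{Block refinement}\label{sec:refinement}

Fix decks $c_v$ of length $N$ with departure counts $u$. Choose any blocks, and let $y$ be the departure counts of the sorted decks. The whole algorithm rests on the next lemma.

\begin{lemma}[A shared block]\label{lem:shared}
If $y\ne u$, then at some vertex $v$ a long block contains both $u_v$ and $y_v$.
\end{lemma}
\begin{proof}
Suppose that no vertex has such a block. We show that $X=\{v\in V:u_v>y_v\}$ is empty. The argument relates the two families of decks only through~\eqref{eq:boundary}, so exchanging their roles then gives $y=u$. Put $f_v=r_v(u_v)-\tilde r_v(y_v)$, a vector with coordinate sum $u_v-y_v$.

If $v\in X$, let $(a,b]$ be the block containing $u_v$. Then $y_v\le a$, since otherwise this block is long and contains $y_v$ as well. Hence $\tilde r_v(y_v)\le\tilde r_v(a)=r_v(a)\le r_v(u_v-1)$, that is,
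\begin{equation}\label{eq:last}
 f_v\ge\e_{c_v(u_v)}\qquad(v\in X).
\end{equation}
If $v\in V\setminus X$, let $b$ be the least boundary with $b\ge u_v$. Then $b\le y_v$, since otherwise $u_v\le y_v<b$, and the block ending at $b$ is long and contains both counts. Hence $r_v(u_v)\le r_v(b)=\tilde r_v(b)\le\tilde r_v(y_v)$, that is, $f_v\le0$.

Write $f_v(X)$ for the sum of the coordinates of $f_v$ in $X$. Subtract the two instances of~\eqref{eq:conservation} and sum over $X$ to get
\[
 \sum_{x\in X}(u_x-y_x)=\sum_{v\in V}f_v(X)\le\sum_{v\in X}f_v(X).
\]
By~\eqref{eq:last}, each term on the right satisfies $f_v(X)\le u_v-y_v$, strictly so if $c_v(u_v)\notin X$. If $X$ is nonempty, the walk on the unsorted decks visits it. Let $v$ be the last vertex of $X$ that this walk visits. Its final card $c_v(u_v)$ leads out of $X$, so the right-hand side is smaller than the left, a contradiction.
\end{proof}

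Algorithm~\ref{alg:refine} keeps a positive weight $w_v(j)$ on each position of each deck. Heavy regions are cut into short blocks, and a block that may contain $u_v$ is made heavier.

\begin{algorithm}[ht]
\caption{Block refinement}\label{alg:refine}
\small
Set $w_v(j)=1$ for all $v\in V$ and $j\in[N]$, and repeat the following round.
\begin{enumerate}[itemsep=2pt,topsep=3pt]
\item At each $v$, put $W_v=\sum_jw_v(j)$ and cut $[N]$ into blocks from left to right. The next block is the longest interval of weight at most $W_v/(2n)$, or a single position if that position alone is heavier.
\item Compute the departure counts $y$ of the sorted decks.
\item If no $y_v$ lies in a long block, return $y$.
\item At each $v$ for which $y_v$ lies in a long block, double $w_v$ on that block.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:refine} returns $u$ after at most $4n\log_2N+1$ rounds. In every round each deck has at most $4n$ blocks.
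\end{lemma}
\begin{proof}
Any two consecutive blocks at $v$ together weigh more than $W_v/(2n)$, which bounds the number of blocks. If the algorithm returns $y$, then $y=u$ by Lemma~\ref{lem:shared}.

Consider a round that reaches Step~4. At some vertex $v$, the doubled block contains $u_v$. This is Lemma~\ref{lem:shared} if $y\ne u$, and it holds for every doubled block if $y=u$. On the other hand, a long block weighs at most $W_v/(2n)$, so each total $W_v$ grows by a factor of at most $1+1/(2n)$. The potential
\[
 \Phi=\prod_{v:\,u_v>0}\frac{w_v(u_v)}{W_v}
\]
therefore grows by a factor of at least $2(1+1/(2n))^{-n}\ge2e^{-1/2}>2^{1/4}$. Initially $\Phi\ge N^{-n}$, and always $\Phi\le1$. Thus Step~4 is executed at most $4n\log_2N$ times.
\end{proof}

\subsection{Cycle pushing for sorted decks}\label{sec:simulation}

To carry out Step~2 we maintain a forest of rooted trees on $V$, with arcs directed towards the roots and an integer label on each arc. The \emph{forest operations} are these:
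\begin{itemize}[itemsep=0pt,topsep=3pt]
\item find the root of a vertex, or read the label of its outgoing arc;
\item link a root to a vertex of another tree by a labelled arc, or cut an arc;
\item add a number to all labels on the path from a vertex to its root;
\item among the arcs of least label on such a path, find the one nearest the root.
\end{itemize}
Let $\tau$ be the cost of one operation. Parent pointers give $\tau=O(n)$. The dynamic trees of Sleator and Tarjan~\cite{st} support exactly these operations with $\tau=O(\log(n+1))$, and only add, subtract, and compare labels.

\begin{lemma}\label{lem:simulation}
If the decks are given as $K$ runs in total, their departure counts can be computed with $O(K\tau)$ operations.
\end{lemma}
\begin{proof}
At each vertex $v$ we keep the card $s_v$ of the current run and the number $\ell_v\ge1$ of its undrawn copies. The forest consists of some of the arcs $v\to s_v$, labelled $\ell_v$, and initially has no arcs. A root stores $\ell_v$ separately. Repeat the following two steps.
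\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=3pt]
\item Move the token to the root $z$ of its tree, subtracting $1$ from every label on the way.
\item If $s_z=\bot$, draw this card and stop. If $s_z$ is in another tree, link $z$ to $s_z$. Otherwise the arc $z\to s_z$ and the tree path from $s_z$ to $z$ form a cycle, possibly a loop. Let $\theta$ be the least $\ell_v$ on this cycle, and subtract $\theta$ from every $\ell_v$ on it. This accounts for $\theta$ laps of the token, which ends at $z$ again.
\end{enumerate}
After each subtraction along a path or cycle, every vertex with $\ell_v=0$ loads its next run, and its forest arc, if any, is cut. The next run exists because the deck still holds a $\bot$. We find the zero labels by repeating the minimum query from the start of the path, at a cost of $O(1)$ forest operations for each.

Both steps draw only cards from current runs, in the order in which the walk would draw them, so the simulation is exact. Every iteration but the last either links an arc or uses up a run. A run is linked at most once and used up at most once, which leaves $O(K)$ forest operations in all. At the end, the count at $v$ is the total length of the runs loaded there, less the undrawn copies in the current run.
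\end{proof}

\subsection{Arithmetic and bit complexity}\label{sec:complexity}

Take the decks~\eqref{eq:decks}. Put $L=\log_2N$, let $\delta_v$ be the number of distinct cards in the deck at $v$, and put $\Delta=\sum_v\delta_v$. Using $\log_2d\le2\sqrt d$, the Cauchy--Schwarz inequality, $D\ge n$, and $\delta_v\le\min\{d_v,n\}+1$, we obtain
\begin{equation}\label{eq:sizes}
 L\le n+2\sum_{v}\sqrt{d_v}\le3\sqrt{nD},\qquad
 \Delta\le2\min\{D,n^2\}\le2n\sqrt D.
\end{equation}
There are $O(nL)$ rounds, and the work in each falls into three parts.

\emph{Weights.} Store $w_v$ as a step function. A doubling adds at most two steps, so there are $O(nL)$ of them. Steps~1, 3, and~4 take a constant number of scans through the steps and blocks, with at most one integer division per block to find its end. Over all vertices this is $O(n^2L)$ operations.

\emph{Runs.} Before the first round, tabulate the $\delta_v$ relevant coordinates of $r_v(i)$ for $0\le i\le d_v$, at total cost $O(nD)$. If $j=kd_v+i<N$ with $0\le i<d_v$, then $r_v(j)=kr_v(d_v)+r_v(i)$, and $r_v(N)=r_v(N-1)+\e_\bot$. The runs of a block thus take one division and $O(\delta_v)$ further operations to list. Altogether there are $K\le4n\Delta$ runs.

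\emph{Simulation.} By Lemma~\ref{lem:simulation} this takes $O(n\Delta\tau)$ operations.

A round uses $O(n^2)$ divisions, each with quotient at most $N$. Performing them by binary search costs $O(n^2L)$, so we need only addition, subtraction, multiplication, and comparison. The total number of operations is
\begin{equation}\label{eq:total}
 O\bigl(n^3L^2+n^2L\Delta\tau\bigr).
\end{equation}
Positions and run lengths are at most $N$, and weights are at most $2^{4nL}$, so the algorithm handles integers of $O(nL)$ bits. Numbers internal to the forest come from polynomially many additions and subtractions of these, so they too have polynomial length.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:refine} on the decks~\eqref{eq:decks}. By Lemmas~\ref{lem:rounds} and~\ref{lem:decks}, its output tells us whether the walk is absorbed and, if so, at which terminal and with which departure counts. This settles the case of a terminal destination. If the destination is the origin, the answer is yes. If it is another internal vertex, turn it into a terminal and run the algorithm once more.

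By~\eqref{eq:sizes}, the bound~\eqref{eq:total} is $O(n^4D+n^{7/2}D\tau)$, which is $O(n^4D)$ with dynamic trees. For binary switches $L$ and $\Delta$ are $O(n)$, and~\eqref{eq:total} is $O(n^5)$ already with parent pointers.
\end{proof}

In general, concavity of the logarithm gives $L=O(n\log(2D/n))$, so parent pointers yield $O(n^4D\log(2D/n))$ operations. If only polynomial time is wanted, the weights can go as well.

\begin{corollary}[A solver without weights or dynamic trees]\label{cor:halving}
Start with one block per deck. Simulate the sorted walk with parent pointers, halve at each $v$ the long block containing $y_v$ if there is one, and repeat until no block is halved. This computes $u$ with $O(n^4D^2)$ operations, which is $O(n^6)$ for binary switches.
\end{corollary}
\begin{proof}
As in Lemma~\ref{lem:rounds}, the final $y$ equals $u$, and every earlier round halves the block containing $u_v$ at some vertex $v$. That can happen at most $\lceil L\rceil$ times per vertex. Hence there are $O(nL)$ rounds and $O(nL)$ blocks per deck. A round costs $O(n^2L(\Delta+L))$ operations, and~\eqref{eq:sizes} gives the bound.
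\end{proof}

\section{Random access to the walk}\label{sec:random}

Periodicity entered Section~\ref{sec:algorithm} only through the evaluation of $r_v(j)$ and the estimates~\eqref{eq:sizes}. The departure counts of \emph{any} decks of length $N$ can therefore be found with a number of evaluations and bit operations polynomial in $n$ and $\log N$. For example, reachability stays in $\mathsf P$ for the succinct lists of~\cite{fearnley}, whose entries have binary multiplicities. We also recover the random access result of~\cite{fankim}. The binary search below is theirs, with a single card in place of their counter gadget.

\begin{theorem}\label{thm:random}
Given $t\ge0$ in binary, the position and phases after $t$ moves, or at absorption if that comes first, can be computed in time polynomial in the input length and $\log(t+2)$.
\end{theorem}
\begin{proof}
For $v\in V$ and $1\le j\le t$, form the decks~\eqref{eq:decks} with $N=t+1$, overwrite $c_v(j)$ with $\bot$, and compute the departure counts $u$. Apart from the target of its last move, the walk on these decks is an initial segment of the original walk. The original walk thus leaves $v$ at least $j$ times in its first $t$ moves if and only if $u_v=j$ and $\sum_xu_x\le t$. Binary search on $j$ gives the number of departures from each vertex during those moves. These numbers determine the phases and the number of arrivals everywhere. The token is at the one place whose arrivals, counting the start at $o$, exceed its departures.
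\end{proof}

\section*{AI Use Statement}
This paper, including its proofs, was written by Claude (Anthropic).

\end{document}
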